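\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{ethm}{Theorem}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\In}{\mathcal{I}_n}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The optimal range of convexity for R\'enyi entropies\\
along entropic interpolations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, which R\'enyi entropies are convex along the
entropic interpolations of $\R^n$. Set $p_n=3/2$ for $n\le4$ and
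$p_n=(\sqrt n+1)^2/(n+2)$ for $n\ge4$. If $1-1/n\le p\le p_n$, the exponential
entropy of order $p$ is concave along every entropic interpolation. For any other
$p>0$, the entropy can fail to be even quasi-convex. The case $p=1$ is Ripani's
theorem, to which we add an optimal remainder and its equality cases. We deduce
an EVI inequality and a contraction property for the entropic cost along porous
medium and fast diffusion flows. The exponent $p_n$ is optimal for the contraction
as well.
\end{abstract}

\noindent\textbf{R\'esum\'e.} Nous d\'eterminons les ordres $p$ pour lesquels
l'entropie de R\'enyi est convexe le long de toutes les interpolations entropiques
de $\R^n$. Il en r\'esulte une in\'egalit\'e EVI et la contraction du co\^ut
entropique le long de diffusions non lin\'eaires.

\section{Introduction}

Optimal transport has a large supply of convex functionals, and each of them
generates a contracting flow. We ask how much of this supply survives when
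transport is replaced by the Schr\"odinger problem, and we answer the question
for the R\'enyi entropies.

We work in $\R^n$ and identify probability measures with their densities. For
$p\in(0,\infty)$, let
$$
Z_p(\mu)=\int\mu^p\,dx,\qquad H_p(\mu)=\frac{\log Z_p(\mu)}{p-1},\qquad
\Psi_p(\mu)=e^{-H_p(\mu)/n},
$$
with $H_1(\mu)=H(\mu)=\int\mu\log\mu\,dx$.

\subsubsection*{Context of the Wasserstein space}

$\bullet$ McCann \cite{McC} showed that $Z_p/(p-1)$ is convex along
$W_2$-geodesics for all $p\ge1-1/n$, with $H$ in its place for $p=1$. There is no
upper restriction on $p$. The gradient flow of this functional is the porous
medium or fast diffusion equation, which therefore contracts $W_2$
\cite{Otto,AGS}.

$\bullet$ Erbar, Kuwada and Sturm \cite{EKS} showed that the concavity of $\Psi_1$
along geodesics encodes the dimension. It yields a dimensional \emph{evolution
variational inequality} (EVI) for the heat flow.

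\subsubsection*{Context of the Schr\"odinger problem}

Geodesics are now replaced by entropic interpolations $(\mu_s)_{s\in[0,1]}$, and
$W_2^2/2$ by the entropic cost $\A$. Both are defined in Section~\ref{setting}.

$\bullet$ L\'eonard \cite{Leo17} proved that $H(\mu_s)$ is convex, and Conforti
\cite{Con} quantified the effect of curvature. Ripani \cite{Rip} proved that
$\Psi_1(\mu_s)$ is concave for marginals in $C_c^\infty(\R^n)$. She deduced a
dimensional EVI and a contraction inequality for $\A$ along the heat flow.

$\bullet$ The Fisher information term in the second derivative of $H(\mu_s)$ was
exploited later. Clerc, Conforti and Gentil \cite{CCG} obtained long-time
estimates. Tamanini \cite{Tam} bounded $(\Psi_1^2)''$ in terms of the Fisher
information and the conserved energy, extending Costa's theorem \cite{Cos}.
Shenfeld \cite{She} proved matrix versions of Ripani's results. All these
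statements concern the order $p=1$.

$\bullet$ For $p\neq1$, convexity is known along the heat flow, which is a
particular entropic interpolation: for $H_p$ when $1\le p\le2$ \cite{WY}, and for
$Z_p$ when $1\le p\le3$ \cite{Sun}. Other functionals are treated heuristically in
\cite{GLR}, but there the interpolation changes with the functional. We know of no
result for $p\ne1$ along general entropic interpolations.

\bigskip

Our main result, Theorem~\ref{main}, identifies the admissible orders as
\begin{equation}\label{range}
\In=\Big\{p>0:\ 1-\frac1n\le p\le p_n\Big\},\qquad
p_n=\begin{cases}3/2,& n\le4,\\[1ex]
\dfrac{(\sqrt n+1)^2}{n+2},& n\ge4.\end{cases}
\end{equation}
For $p\in\In$, the map $s\mapsto\Psi_p(\mu_s)$ is concave for all marginals with
finite entropy and second moment. For $p\notin\In$, there are marginals in
$C_c^\infty(\R^n)$ with $H_p(\mu_{1/2})>H_p(\mu_0)=H_p(\mu_1)$. So McCann's
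half-line is cut down to a bounded interval.

For $p<p_n$ the concavity comes with a remainder. When $p=1$, in terms of the
entropy power $N=\Psi_1^2/(2\pi e)$, it reads
\begin{equation}\label{epi}
N(\mu_s)\ge(1-s)^2N(\mu_0)+s^2N(\mu_1)+s(1-s)\sqrt{4N(\mu_0)N(\mu_1)+1},
\end{equation}
with equality exactly for isotropic Gaussian marginals. Ripani's theorem gives
\eqref{epi} without the term $+1$. Inequality \eqref{epi} involves only entropies.
It is not meant to contain the bounds of \cite{Tam,She}, which involve further
quantities.

We then consider the equation $\partial_tv=\frac12\Delta v^p$, for $p\in\In$ with
$p>n/(n+2)$. Although $\A$ is built from the linear heat kernel, it satisfies a
dimensional EVI along this nonlinear flow (Theorem~\ref{evi}) and is contracted by
it. The contraction fails for every $p>p_n$ (Corollary~\ref{contr}).

The proof rests on a link with the Derrida--Lebowitz--Speer--Spohn (DLSS)
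equation. The second derivative of $H_p(\mu_s)$ is the sum of a transport term and
of the dissipation of $H_p$ along that equation, as Conforti's Newton law
\cite{Con} suggests. The lower bound on this dissipation is due to J\"ungel and
Matthes \cite{JM08}; see also \cite{JM06} for the exponent $3/2$ in dimension one,
and \cite{BJM} for radial functions. We reprove it in Lemma~\ref{jm}, and we show
in Lemma~\ref{counter} that its upper exponent $p_n$ is optimal in every dimension.

Section~\ref{setting} collects the definitions and the known facts that we use.
Section~\ref{results} contains the statements and proofs, first for the concavity
and then for the EVI and the contraction.

\section{Setting}\label{setting}

Let $\Pi$ be the set of probability densities with finite second moment and finite
entropy $H$, and let $\Pi_p=\{\mu\in\Pi:Z_p(\mu)<\infty\}$. On densities with
finite second moment, $\Psi_p$ takes values in $(0,\infty]$ if $p<1$, and in
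$[0,\infty)$ if $p\ge1$. For such a density $\mu$,
\begin{equation}\label{mono}
0\le\rho_k\uparrow\mu\ \text{ a.e.}\quad\Longrightarrow\quad
\Psi_p\big(\rho_k/\textstyle\int\rho_k\big)\to\Psi_p(\mu).
\end{equation}
For $p\neq1$ this is monotone convergence. For $p=1$, the positive part of
$\rho_k\log\rho_k$ increases, and its negative part is dominated by
$|x|^2\mu+e^{-|x|^2}$.

We fix a radially nonincreasing $\chi\in C_c^\infty(\R^n)$, equal to $1$ on the
unit ball, and set $\chi_k=\chi(\cdot/k)$. Matrices carry the Hilbert--Schmidt
norm, and $G$ denotes a standard Gaussian vector.

\subsubsection*{The heat semigroup}

Let $T_t=e^{t\Delta/2}$. Let $\GG$ be the class of functions $e^{-a|x|^2+b(x)}$,
where $a>0$ and $b$ is smooth with bounded derivatives of every order $\ge1$. It
is stable under products, positive powers and dilations. Moreover:
\begin{itemize}
\item if $f\ge0$ is bounded, compactly supported and not a.e.\ zero, then
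$T_tf\in\GG$, with bounds locally uniform in $t\in(0,\infty)$;
\item if $f\in\GG$, then $T_tf\in\GG$, with bounds locally uniform in
$t\in[0,\infty)$, and the space derivatives of $\log T_tf$ are continuous up to
$t=0$.
\end{itemize}
Indeed, in the two cases we have respectively, with $\lambda=1/(1+2at)$,
$$
T_tf(x)=\frac{e^{-|x|^2/2t}}{(2\pi t)^{n/2}}\int e^{x\cdot y/t-|y|^2/2t}f(y)\,dy,
\qquad
T_tf(x)=\lambda^{n/2}e^{-a\lambda|x|^2}\,\E\,e^{b(\lambda x+\sqrt{\lambda t}\,G)},
$$
and each $x$-derivative of the last factor is bounded by a constant times that
factor. These bounds justify the integrations by parts and the differentiations
under the integral sign that we perform within $\GG$.

\subsubsection*{Entropic cost and entropic interpolations}

Let $R_{01}(dxdy)=(2\pi)^{-n/2}e^{-|x-y|^2/2}dxdy$, and write $H(\cdot|\cdot)$ for
the relative entropy. As in \cite{Rip}, the entropic cost of $u,v\in\Pi$ is
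$$
\A(u,v)=\inf_\pi H(\pi|R_{01})-\tfrac12[H(u)+H(v)],
$$
where $\pi$ ranges over the couplings of $u$ and $v$. Equivalently,
\begin{equation}\label{AC}
\begin{aligned}
\A(u,v)&=\CC(u,v)+\tfrac12[H(u)+H(v)]+\tfrac n2\log2\pi,\\
\CC(u,v)&=\min_\pi\Big\{\int\tfrac12|x-y|^2d\pi+H(\pi|u\otimes v)\Big\}.
\end{aligned}
\end{equation}
Both costs are symmetric, and $\CC$ is defined for all probability measures with
finite second moment.

For $u,v\in\Pi$ there is a unique optimal coupling. It has the form
$f(x)g(y)R_{01}$ with $f,g\ge0$ measurable, and any coupling of $u$ and $v$ of this
form is optimal \cite{Leo14,Nutz}. The \emph{entropic interpolation} from
$\mu_0=u$ to $\mu_1=v$ is
$$
\mu_s=T_sf\;T_{1-s}g,\qquad 0\le s\le1.
$$
It is the law of $(1-s)X+sY+\sqrt{s(1-s)}\,G$, where $(X,Y)$ has the optimal law
and is independent of $G$. In particular it has finite second moments and is
$W_2$-continuous. We write
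$$
\varphi_s=\log T_sf,\qquad\psi_s=\log T_{1-s}g,\qquad
\theta_s=\tfrac12(\psi_s-\varphi_s),\qquad \nu_s=\mu_s^p/Z_p(\mu_s).
$$

\subsubsection*{Fisher information and the constant $c_{n,p}$}

For a probability density $\nu=e^w\in\GG$, let
$$
I(\nu)=\int|\nabla w|^2d\nu,\qquad J(\nu)=\int|\nabla^2w|^2d\nu,\qquad
K(\nu)=\int\nabla^2w(\nabla w,\nabla w)\,d\nu.
$$
Since $\int\Delta w\,d\nu=-I(\nu)$,
\begin{equation}\label{JI}
J(\nu)=\frac{I(\nu)^2}n+\int\Big|\nabla^2w+\frac{I(\nu)}n\Id\Big|^2d\nu.
\end{equation}
Let $p\in\In$, let $\mu\in\GG$ be a probability density, and let
$\nu=\mu^p/Z_p(\mu)$. Then
\begin{equation}\label{stam}
\Psi_p(\mu)^2\,I(\nu)\ge\gamma_{n,p}
\end{equation}
for a constant $\gamma_{n,p}>0$, which we take equal to $2\pi en$ when $p\ge1$.

For $p=1$, this is Stam's inequality $I(\nu)\ge2\pi en\,e^{2H(\nu)/n}$ \cite{Sta}.
For $p>1$ it follows from the same inequality, because
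$H(\nu)-H_p(\mu)=\frac p{p-1}H(\nu|\mu)\ge0$. For $p<1$, put $\eta=\sqrt\nu$ and
$\vartheta=n(1-p)/2\in(0,\frac12]$. Then $\|\eta\|_2=1$,
$I(\nu)=4\|\nabla\eta\|_2^2$ and $\Psi_p(\mu)^2=\|\eta\|_{2/p}^{-2/\vartheta}$. So
\eqref{stam} is the Gagliardo--Nirenberg inequality
$\|\eta\|_{2/p}\le C\|\nabla\eta\|_2^\vartheta\|\eta\|_2^{1-\vartheta}$.

For $p\in\In$ we define
\begin{equation}\label{const}
\kappa=\begin{cases}\dfrac{p_n-p}{p\,(p_n-1)},&p\ge1,\\[2ex]
1-\dfrac{(n-1)(1-p)}{2p},&p<1,\end{cases}
\qquad\qquad c=c_{n,p}=\frac{\gamma_{n,p}}{2n}\sqrt{\frac\kappa p}.
\end{equation}
Note that $\kappa\ge1/2$ for $p<1$. Hence $c>0$ unless $p=p_n$, and
$c_{n,1}=\pi e$.

\subsubsection*{Nonlinear diffusions}

This paragraph is not used in Theorem~\ref{main}. Let $p\ge1-1/n$ and
$p>n/(n+2)$; the second condition follows from the first when $n\ge3$. Let
$(S_t)_{t\ge0}$ be the semigroup of
$$
\partial_tv=\tfrac12\Delta v^p,
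$$
that is, the $W_2$-gradient flow of $Z_p/(2(p-1))$, or of $H/2$ if $p=1$. For
$v\in\Pi_p$, the curve $v_t=S_tv$ has the following standard properties.
\begin{itemize}
\item[(S1)] It stays in $\Pi_p$ and is $W_2$-absolutely continuous on bounded
intervals of $[0,\infty)$. The map $t\mapsto H_p(v_t)$ is continuous on
$[0,\infty)$.
\item[(S2)] For a.e.\ $t$, $v_t^p\in W^{1,1}(\R^n)$ and the velocity
$\xi_t\in L^2(v_t)$ of the curve satisfies $v_t\xi_t=-\frac12\nabla v_t^p$ and
$W_2(v_{t+h},(\Id+h\xi_t)_\#v_t)=o(h)$.
\item[(S3)] For $0\le r\le t$, we have
$H(v_t)+\frac2p\int_r^t\|\nabla v_\tau^{p/2}\|_2^2\,d\tau\le H(v_r)$.
\end{itemize}
For (S1) and (S2) see \cite[Sections 10.4 and 11.2, Proposition 8.4.6]{AGS}.
Property (S3) is the usual entropy estimate. In this framework it is given by the
flow interchange lemma of \cite{MMS}, with the heat flow as auxiliary flow.

\section{Main results}\label{results}

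\begin{ethm}[Optimal range of concavity]\label{main}
Let $n\ge1$ and $p\in(0,\infty)$.
\begin{itemize}
\item[(a)] Let $p\in\In$ and $\mu_0,\mu_1\in\Pi$. Then
$\Psi(s)=\Psi_p(\mu_s)$ is concave on $[0,1]$. Moreover, with $a=\Psi(0)$,
$b=\Psi(1)$ and $c$ as in \eqref{const},
\begin{equation}\label{sharp}
\Psi(s)^2\ge(1-s)^2a^2+s^2b^2+2s(1-s)\sqrt{a^2b^2+c^2},\qquad0<s<1.
\end{equation}
\item[(b)] Let $p=1$. Equality holds in \eqref{sharp} for some $s\in(0,1)$ if and
only if $\mu_0$ and $\mu_1$ are Gaussian with scalar covariance matrices. It then
holds for all $s$.
\item[(c)] Let $p\notin\In$. Then there are probability densities
$\mu_0,\mu_1\in C_c^\infty(\R^n)$ such that
$H_p(\mu_{1/2})>H_p(\mu_0)=H_p(\mu_1)$.
\end{itemize}
\end{ethm}

\begin{proof}
We use Lemmas~\ref{deriv}, \ref{jm} and \ref{counter}, which are proved below.

(a) Suppose first that $f$ and $g$ are bounded and compactly supported. Then
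$\mu_s\le Ce^{-|x|^2/4}$ uniformly in $s$, so $\Psi$ is positive and continuous on
$[0,1]$ by dominated convergence. Let $h(s)=H_p(\mu_s)$. On $(0,1)$,
Lemma~\ref{deriv} gives
\begin{multline}\label{split}
-n\frac{\Psi''}\Psi=h''-\frac{(h')^2}n
=\int\Big|\nabla^2\theta_s-\frac{\Delta\theta_s}n\Id\Big|^2d\nu_s
+\Big(p-1+\frac1n\Big)\Var_{\nu_s}(\Delta\theta_s)\\
+\frac1{4p}\Big(J(\nu_s)+\frac{p-1}pK(\nu_s)\Big).
\end{multline}
The first two terms are nonnegative. By Lemma~\ref{jm}, the third is at least
$\kappa J(\nu_s)/(4p)$. With \eqref{JI} and \eqref{stam} we obtain
\begin{equation}\label{ode}
\Psi''\le-c^2\,\Psi^{-3}\qquad\text{on }(0,1).
\end{equation}
In particular $\Psi$ is concave.

Let $y(s)$ be the right-hand side of \eqref{sharp}, and let $\bar\Psi=\sqrt y$.
The quadratic polynomial $y$ satisfies $2yy''-(y')^2=-4c^2$, so that
$\bar\Psi''=-c^2\bar\Psi^{-3}$. The functions $\Psi$ and $\bar\Psi$ agree at $0$
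and $1$. On a connected component of $\{\Psi<\bar\Psi\}$, the difference
$\Psi-\bar\Psi$ would be concave by \eqref{ode}, negative, and zero at both ends.
This is impossible, and \eqref{sharp} follows.

For general $f,g$, put $f_k=\min(f,k)\chi_k$ and $g_k=\min(g,k)\chi_k$. The
functions $T_sf_k\,T_{1-s}g_k$ increase to $\mu_s$, and their mass does not depend
on $s$. After normalization they form entropic interpolations $\mu_s^k$ of the kind
just treated. By \eqref{mono}, $\Psi^{(k)}(s):=\Psi_p(\mu^k_s)\to\Psi(s)$ for
every $s\in[0,1]$. Concavity and \eqref{sharp} pass to the limit.

\medskip
(b) Let $\mu_0,\mu_1$ be Gaussian with covariances $\alpha_0\Id$ and
$\alpha_1\Id$. Let $m>0$ solve $m^2+m=\alpha_0\alpha_1$. The Gaussian coupling with
cross-covariance $m\,\Id$ has a precision matrix with off-diagonal block $-\Id$. It
is therefore of the form $f(x)g(y)R_{01}$, hence optimal. So $\mu_s$ is Gaussian
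with covariance
$$
\big[(1-s)^2\alpha_0+s^2\alpha_1+s(1-s)(2m+1)\big]\Id,\qquad
2m+1=\sqrt{4\alpha_0\alpha_1+1}.
$$
A Gaussian of covariance $\alpha\Id$ has $\Psi_1^2=2\pi e\alpha$, so equality holds
in \eqref{sharp}.

Conversely, assume equality at $s_0\in(0,1)$. Let $\bar\Psi^{(k)}$ be the
comparison function associated with $\mu^k$, and let
$d_k=\Psi^{(k)}-\bar\Psi^{(k)}\ge0$. Then $d_k(0)=d_k(1)=0$ and $d_k(s_0)\to0$. For
large $k$ we have $\Psi^{(k)}\ge\bar\Psi^{(k)}\ge\epsilon:=\min(a,b)/2>0$. Keeping
the last term of \eqref{JI} in the proof of \eqref{ode}, we get
$$
\delta_k(s):=-(\Psi^{(k)})''-\frac{c^2}{(\Psi^{(k)})^3}
\ge\frac\epsilon{4n}\int\Big|\nabla^2\log\mu_s^k+\frac{I(\mu^k_s)}n\Id\Big|^2d\mu_s^k .
$$
Also $-d_k''+3c^2\epsilon^{-4}d_k\ge\delta_k$. By the maximum principle,
$d_k(s_0)\ge\int_0^1\mathsf g(s_0,s)\delta_k(s)\,ds$, where $\mathsf g>0$ is the
Dirichlet Green function of $-d^2/ds^2+3c^2\epsilon^{-4}$ on $(0,1)$. Along a
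subsequence, therefore, $\delta_k(s)\to0$ for a.e.\ $s$.

Fix such an $s\in(0,1)$. Each of $T_1f$ and $T_1g$ is finite at some point, and
$s,1-s<1$. Dominated convergence in the heat kernel representation then gives
$\log\mu_s^k\to\log\mu_s$ in $C^2_{\rm loc}$. On every ball, $\nabla^2\log\mu_s$ is
thus an $L^2$-limit of constant scalar matrices. So $\mu_s$ is Gaussian with scalar
covariance. Letting $s\to0$ and $s\to1$ gives the same for $\mu_0$ and $\mu_1$.

\medskip
(c) Take $f,g$ from Lemma~\ref{counter}, so that $h(1/2)>h(0)=h(1)$. Replace them
by $\chi_kf$ and $\chi_kg$, and normalize. The new marginals belong to
$C_c^\infty(\R^n)$ and are reflections of each other. By \eqref{mono}, the strict
inequality persists for large $k$.
\end{proof}

\begin{elem}\label{deriv}
Let $p>0$. On an interval of $s$ where $T_sf$ and $T_{1-s}g$ belong to $\GG$ with
locally uniform bounds, $h(s)=H_p(\mu_s)$ satisfies
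$h'(s)=-\int\Delta\theta_s\,d\nu_s$ and $h''(s)=Q(\nu_s,\theta_s)$, where
$$
Q(\nu,\theta)=\int|\nabla^2\theta|^2d\nu+(p-1)\Var_\nu(\Delta\theta)
+\frac1{4p}\Big(J(\nu)+\frac{p-1}pK(\nu)\Big).
$$
The same holds if the time horizon $1$ is replaced by any $\tau>0$.
\end{elem}

\begin{proof}
We drop the index $s$. Put $\ell=\log\mu=\varphi+\psi$ and
$D=\partial_s+\nabla\theta\cdot\nabla$. From
$\partial_s\varphi=\frac12(\Delta\varphi+|\nabla\varphi|^2)$ and
$\partial_s\psi=-\frac12(\Delta\psi+|\nabla\psi|^2)$ we get
$$
D\ell=-\Delta\theta,\qquad\partial_s\theta+\tfrac12|\nabla\theta|^2=-V,\qquad
V:=\tfrac14\Delta\ell+\tfrac18|\nabla\ell|^2.
$$
Bochner's formula then gives $D\Delta\theta=-|\nabla^2\theta|^2-\Delta V$. For a
smooth function $\zeta$ of $(s,x)$ whose derivatives grow polynomially,
$$
\frac d{ds}\int\zeta\mu^p\,dx=\int\big(D\zeta-(p-1)\zeta\Delta\theta\big)\mu^p\,dx.
$$
The choice $\zeta=1$ (or $\zeta=\ell$ if $p=1$) gives $h'$. The choice
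$\zeta=\Delta\theta$ then gives
$$
h''=\int|\nabla^2\theta|^2d\nu+(p-1)\Var_\nu(\Delta\theta)+\int\Delta V\,d\nu.
$$
Let $w=\log\nu$, so that $V=\frac1{4p}\Delta w+\frac1{8p^2}|\nabla w|^2$. By
Bochner's formula,
$$
\int\nabla w\cdot\nabla\Delta w\,d\nu=\frac12\int\Delta|\nabla w|^2d\nu-J=-K-J.
$$
Hence $\int\Delta V\,d\nu=-\int\nabla w\cdot\nabla V\,d\nu
=\frac1{4p}(J+K)-\frac1{4p^2}K$.
\end{proof}

The next lemma is a form of the inequality of J\"ungel and Matthes \cite{JM08}. For
$n<4$, the lower bound on $K$ is their four-dimensional one.

\begin{elem}\label{jm}
Every probability density $\nu\in\GG$ satisfies
$$
-\frac{p_n}{p_n-1}\,J(\nu)\le K(\nu)\le\frac{n-1}2\,J(\nu).
$$
Consequently $J+\frac{p-1}pK\ge\kappa J$ for $p\in\In$.
\end{elem}

\begin{proof}
Write $\nu=e^w$ and $E=\int|\nabla w|^4d\nu$. The divergences of the fields
$e^w|\nabla w|^2\nabla w$ and $e^w(\Delta w\,\nabla w-\nabla^2w\,\nabla w)$ have
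integral zero. This gives
$$
\int\Delta w\,|\nabla w|^2d\nu=-E-2K,\qquad\int(\Delta w)^2d\nu=J+3K+E.
$$
For $M=\nabla^2w+\alpha\,\nabla w\otimes\nabla w$ it follows that
$$
\int|M|^2d\nu=J+2\alpha K+\alpha^2E,\qquad
\int(\tr M)^2d\nu=J+(3-4\alpha)K+(1-\alpha)^2E.
$$
Let $r\in\R$ with $r^2\ge n$ and $r^2>1$, and choose $\alpha=1/(1+r)$. Then
$r^2\alpha^2=(1-\alpha)^2$. Since $(\tr M)^2\le n|M|^2$, we find
\begin{equation}\label{sos}
0\le\int\big(r^2|M|^2-(\tr M)^2\big)d\nu=(r^2-1)\Big(J+\frac{2r-1}{(r+1)^2}K\Big).
\end{equation}
For $r=\max(\sqrt n,2)$ we have $(2r-1)/(r+1)^2=1-1/p_n$, which proves the lower
bound. For $n\ge2$, the choice $r=-\sqrt n$ gives
$K\le\frac{(\sqrt n-1)^2}{2\sqrt n+1}J\le\frac{n-1}2J$. For $n=1$, the first
identity of the proof reads $3K=-E\le0$.

The last assertion follows from the lower bound if $p\ge1$, and from the upper
bound if $p<1$.
\end{proof}

\begin{elem}\label{counter}
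Let $p>0$, $p\notin\In$. There is $f\in\GG$ such that, with $g(x)=f(-x)$, the
functions $\mu_s=T_sf\,T_{1-s}g$ are probability densities and $h(s)=H_p(\mu_s)$
satisfies $h(s)=h(1-s)$ and $h''<0$ on $[0,1]$. If $p>p_n$, one can take $f=g$.
\end{elem}

\begin{proof}
We first find an even probability density $\nu\in\GG$ and an odd
$\theta\in C_c^\infty(\R^n)$ with $Q(\nu,\theta)<0$.

\emph{Case $p<1-1/n$.} Fix $x_0\neq0$ and an odd $\bar\theta\in C_c^\infty(\R^n)$
with $\nabla^2\bar\theta(x_0)=\Id$. Let $\nu\in\GG$ be the average of the two
Gaussians with means $\pm x_0$ and covariance $\delta\,\Id$. By symmetry
$\int\Delta\bar\theta\,d\nu=0$. As $\delta\to0$,
$$
\int|\nabla^2\bar\theta|^2d\nu+(p-1)\Var_\nu(\Delta\bar\theta)
\longrightarrow n+(p-1)n^2<0.
$$
Fix a small $\delta$, and take for $\theta$ a large multiple of $\bar\theta$.

\emph{Case $p>p_n$.} We take $\theta=0$ and look for $\nu$ with
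$J+\frac{p-1}pK<0$. Let $q=1-|x|^2$ and $k>3$, and let $\bar\nu$ be the probability
density proportional to $q_+^k$. We define $J(\bar\nu)$ and $K(\bar\nu)$ by
integrating over the open unit ball. There, with $w=\log\bar\nu$ and $z=|x|^2/q$,
$$
\nabla w=-\frac{2k}q\,x,\qquad\nabla^2w=-\frac{2k}q\Big(\Id+\frac{2\,x\otimes x}q\Big),
$$
and so
$$
|\nabla^2w|^2=\frac{4k^2}{q^2}(n+4z+4z^2),\qquad
\nabla^2w(\nabla w,\nabla w)=-\frac{8k^3}{q^2}(z+2z^2).
$$
For $j=0,1,2$, the moments $m_j=\int q^{-2}z^jd\bar\nu$ are proportional to the
Beta integrals $\mathrm B(\frac n2+j,k-1-j)$, which are finite since $k>3$. Thus
$m_1/m_0=\frac n{2(k-2)}$ and $m_2/m_1=\frac{n+2}{2(k-3)}$. With
$C_0=\frac{4k^2nm_0}{(k-2)(k-3)}>0$ we obtain
$$
J(\bar\nu)=C_0\,(k^2-3k+n+2),\qquad K(\bar\nu)=-C_0\,k(k+n-1).
$$
Therefore
$$
J(\bar\nu)+\frac{p-1}pK(\bar\nu)=C_0\,(n+2)(k-1)\Big(\frac{P(k)}p-1\Big),\qquad
P(k):=\frac{k(k+n-1)}{(n+2)(k-1)}.
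$$
Now $P(3)=3/2$ and $P(1+\sqrt n)=(\sqrt n+1)^2/(n+2)$. We choose $k$ slightly
larger than $3$ if $n\le4$, and $k=1+\sqrt n>3$ if $n\ge5$. Then $P(k)<p$, and the
expression above is negative.

To pass to $\GG$, consider $T_t\bar\nu\in\GG$. The integrands of $J(\nu)$ and
$K(\nu)$ with respect to $dx$ are bounded in absolute value by a constant times
$$
\Lambda(\nu)=|\nabla^2\nu|^2/\nu+|\nabla\nu|^4/\nu^3.
$$
The function $\bar\nu$ is $C^2$, and $\Lambda(\bar\nu)\le Cq^{k-4}$ is integrable
on the ball; we extend it by zero outside. H\"older's inequality gives
$\Lambda(T_t\bar\nu)\le T_t\Lambda(\bar\nu)$. As $t\to0$, the right-hand side tends
to $\Lambda(\bar\nu)$ a.e.\ and in $L^1$. The integrands for $T_t\bar\nu$ converge
to those for $\bar\nu$ inside the ball, and to $0$ outside its closure. By the
generalized dominated convergence theorem, $J(T_t\bar\nu)\to J(\bar\nu)$ and
$K(T_t\bar\nu)\to K(\bar\nu)$. So $\nu=T_t\bar\nu$ works for small $t$.

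\emph{Construction of the interpolation.} In both cases set
$f_0=\nu^{1/(2p)}e^{-\theta}$ and $g_0=\nu^{1/(2p)}e^{\theta}$. These functions
belong to $\GG$, and $g_0(x)=f_0(-x)$. For $0\le r\le\tau$, let $\rho_r$ be the
probability density proportional to $T_rf_0\,T_{\tau-r}g_0$. By Lemma~\ref{deriv}
and dominated convergence, $\frac{d^2}{dr^2}H_p(\rho_r)$ tends to $Q(\nu,\theta)$
as $(r,\tau)\to(0,0)$. Fix $\tau>0$ so small that it is negative on $[0,\tau]$.

Let $f(x)=Cf_0(\sqrt\tau x)$, where $C$ normalizes the mass. Then
$\mu_s(x)=\tau^{n/2}\rho_{s\tau}(\sqrt\tau x)$. So
$h(s)=H_p(\rho_{s\tau})+\frac n2\log\tau$, and $h''<0$. Finally
$\mu_{1-s}(x)=\mu_s(-x)$, which gives $h(1-s)=h(s)$.
\end{proof}

\begin{erem}
For $p\in\In$, both $H_p$ and $Z_p/(p-1)$ (when $p\neq1$) are convex decreasing
functions of $\Psi_p$, so they are convex along entropic interpolations. By
Theorem~\ref{main}(c), $\In$ is the exact range for these weaker properties too.

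If the generator $\Delta/2$ is replaced by $\varepsilon\Delta/2$, a dilation by
$\sqrt\varepsilon$ shows that Theorem~\ref{main} holds with $\varepsilon c$ in place
of $c$. The range is therefore $\In$ for every $\varepsilon>0$, while it is
unbounded for $\varepsilon=0$.
\end{erem}

We turn to the entropic cost. For $p\in\In$, set
$$
F(u,v)=\frac n2\,Z_p(v)\left(1-\frac{\sqrt{\Psi_p(u)^2\Psi_p(v)^2+c^2}}{\Psi_p(v)^2}\right).
$$

\begin{ethm}[EVI along nonlinear diffusions]\label{evi}
Let $p\in\In$ with $p>n/(n+2)$, and let $u,v\in\Pi_p$. For all $0\le r\le t$,
\begin{equation}\label{evi-int}
\A(u,S_tv)-\A(u,S_rv)\le\int_r^tF(u,S_\tau v)\,d\tau.
\end{equation}
In particular, the upper right derivative satisfies
$\frac{d^+}{dt}\A(u,S_tv)\le F(u,S_tv)$ for every $t\ge0$.
\end{ethm}

\begin{proof}
Derivatives of the cost along regular curves are computed in \cite{Rip,Cle}. We
only need an upper bound, and we obtain it without regularity from the data
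processing inequality, as in \cite{EN}.

Let $(X,Y)$ be optimal for $\CC(u,\rho)$. Let $(Y,Y')$ be a coupling of $\rho$ and
$\rho'$, with $Y'$ and $X$ conditionally independent given $Y$. The mutual
information of $(X,Y')$ is at most that of $(X,Y)$. Hence
\begin{equation}\label{dp}
\CC(u,\rho')-\CC(u,\rho)\le\E\big[(Y-\E[X|Y])\cdot(Y'-Y)\big]+\tfrac12\E|Y'-Y|^2.
\end{equation}
This holds for arbitrary probability measures with finite second moment. By
symmetry, $\CC$ is therefore $W_2$-Lipschitz in each variable on $W_2$-bounded
sets. In particular $t\mapsto\CC(u,v_t)$ is locally absolutely continuous, where
$v_t=S_tv$.

Assume first that $u$ is bounded and compactly supported. Fix a time $t$ at which
$\CC(u,v_t)$ is differentiable, (S2) holds, and $v_t^{p/2}\in W^{1,2}$. By (S3),
almost every $t$ qualifies. Write $u=fT_1g$ and $v_t=gT_1f$. Since $T_1g$ is
bounded away from zero on compact sets, $f$ is bounded and compactly supported. So
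$\varphi=\log T_1f$ has bounded Hessian. Moreover $\E[X|Y]-Y=\nabla\varphi(Y)$ for
the optimal coupling of $u$ and $v_t$.

Apply \eqref{dp} with $Y'=Y+h\xi_t(Y)$, and use (S2) and the Lipschitz property.
We get
$$
\frac d{dt}\CC(u,v_t)\le-\int\nabla\varphi\cdot\xi_t\,v_t\,dx
=\frac12\int\nabla\varphi\cdot\nabla v_t^p\,dx=-\frac12\int v_t^p\,\Delta\varphi\,dx.
$$
The integration by parts is justified with the cutoffs $\chi_k$, because
$v_t^p\in L^1$ and $|\nabla\varphi||\nabla\chi_k|\le C\mathbf 1_{\{|x|\ge k\}}$.
Lemma~\ref{tangent} below now gives
$$
\frac d{dt}\CC(u,v_t)\le F(u,v_t)+\frac1p\|\nabla v_t^{p/2}\|_2^2 .
$$
We integrate in time and use (S3):
\begin{equation}\label{evi-C}
\CC(u,v_t)-\CC(u,v_r)+\tfrac12[H(v_t)-H(v_r)]\le\int_r^tF(u,v_\tau)\,d\tau.
\end{equation}

For general $u\in\Pi_p$, let $u_k$ be the density proportional to
$\min(u,k)\chi_k$. Then $u_k\to u$ in $W_2$, and $\Psi_p(u_k)\to\Psi_p(u)$ by
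\eqref{mono}. So \eqref{evi-C} passes to the limit. By \eqref{AC}, it is the same
as \eqref{evi-int}. The differential form follows since $\tau\mapsto F(u,v_\tau)$
is continuous by (S1).
\end{proof}

\begin{elem}\label{tangent}
Let $p\in\In$. Let $f\ge0$ be bounded, compactly supported and not a.e.\ zero, and
let $\varphi=\log T_1f$. Let $v\in\Pi_p$ with $\eta:=v^{p/2}\in W^{1,2}(\R^n)$. Set
$g=ve^{-\varphi}$ and $u=fT_1g$. Then
\begin{equation}\label{tan}
-\frac12\int\eta^2\Delta\varphi\,dx-\frac1p\|\nabla\eta\|_2^2\le F(u,v).
\end{equation}
\end{elem}

\begin{proof}
The function $f$ stays fixed throughout. Since $\Delta\varphi$ is bounded, the
left-hand side of \eqref{tan} is continuous in $\eta\in W^{1,2}$.

\emph{Step 1: $\eta\in C_c^\infty(\R^n)$.} Let $\mu_s=T_sf\,T_{1-s}g$ and
$h(s)=H_p(\mu_s)$. Since $\theta_s=\frac12\log\mu_s-\varphi_s$, Lemma~\ref{deriv}
and an integration by parts give, for $0<s<1$,
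\begin{equation}\label{hprime}
Z_p(\mu_s)\,h'(s)=\int\mu_s^p\,\Delta\varphi_s\,dx+\frac2p\|\nabla\mu_s^{p/2}\|_2^2.
\end{equation}
We claim that $\mu_s^{p/2}\to\eta$ in $W^{1,2}$ as $s\to1$.

The function $\zeta=g^{p/2}=\eta e^{-p\varphi/2}$ is nonnegative and belongs to
$C_c^\infty$, so $|\nabla\zeta|^2\le C\zeta$ by Taylor's formula. As $p<2$, the
function $g=\zeta^{2/p}$ is $C^1$, and $|\nabla g|\le Cg^{1-p/4}$. Jensen's
inequality gives $|\nabla T_\tau g|\le C(T_\tau g)^{1-p/4}$, that is,
$$
|\nabla(T_\tau g)^{p/2}|\le C\,(T_\tau g)^{p/4}.
$$
Hence $\nabla(T_\tau g)^{p/2}$ is uniformly bounded. As $\tau\to0$ it converges
pointwise to $\nabla\zeta$: on $\{g>0\}$ because $g\in C^1_c$, and on $\{g=0\}$ by
the last display. The other factor $(T_sf)^{p/2}$ and its gradient converge
pointwise as $s\to1$, with a uniform Gaussian bound. The claim follows by dominated
convergence.

Also $\Delta\varphi_s\to\Delta\varphi$ pointwise and boundedly. By \eqref{hprime},
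the limit $h'(1^-)$ exists, and the left-hand side of \eqref{tan} equals
$-\frac12Z_p(v)h'(1^-)$. In the notation of Theorem~\ref{main}, $\Psi\ge\bar\Psi$
with equality at $s=1$. Therefore
$$
-\frac bn\,h'(1^-)=\Psi'(1^-)\le\bar\Psi'(1)=b-\frac{\sqrt{a^2b^2+c^2}}b ,
$$
which is \eqref{tan}.

\emph{Step 2: $\eta$ has compact support.} Its mollifications $\eta_k\ge0$ converge
to $\eta$ in $W^{1,2}\cap L^{2/p}$ and are supported in a fixed ball. Let $v_k$ be
the density proportional to $\eta_k^{2/p}$, and let $u_k=fT_1(v_ke^{-\varphi})$.
Then $v_k\to v$ in $L^1$ and $v_k^{p/2}\to\eta$ in $W^{1,2}$. So
$Z_p(v_k)\to Z_p(v)$ and $\Psi_p(v_k)\to\Psi_p(v)$. For $p=1$, the latter holds
because $v_k\to v$ in some $L^q$ with $q>1$, by the Sobolev embedding. Moreover
$u_k\to u$ uniformly, with supports in that of $f$, so $\Psi_p(u_k)\to\Psi_p(u)$.
Thus \eqref{tan} passes to the limit.

\emph{Step 3: general $\eta$.} Take $\eta_k=\chi_k\eta$, which tends to $\eta$ in
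$W^{1,2}$, and define $v_k,u_k$ as in Step 2. Before normalization, they increase
to $v$ and $u$. We conclude by \eqref{mono}.
\end{proof}

\begin{ecor}[Contraction]\label{contr}
\leavevmode
\begin{itemize}
\item[(a)] Under the assumptions of Theorem~\ref{evi}, let $u_t=S_tu$, $v_t=S_tv$,
$a_t=\Psi_p(u_t)$, $b_t=\Psi_p(v_t)$ and $\sigma=1+n(p-1)\ge0$. For all $\tau>0$,
\begin{align*}
\A(u_\tau,v_\tau)-\A(u,v)&\le\int_0^\tau\big[F(u_t,v_t)+F(v_t,u_t)\big]dt\\
&\le-\frac n2\int_0^\tau(a_t-b_t)(b_t^{-\sigma}-a_t^{-\sigma})\,dt\le0.
\end{align*}
\item[(b)] If $p>p_n$, there is $v\in\Pi_p$ such that $\A(S_tv,S_tv)>\A(v,v)$ for
all small $t>0$.
\end{itemize}
\end{ecor}

\begin{proof}
(a) Apply \eqref{evi-int} once in each variable, using the symmetry of $\A$:
$$
\A(u_t,v_t)-\A(u_r,v_r)\le\int_r^t\big[F(u_t,v_s)+F(v_r,u_s)\big]ds.
$$
Sum over a partition of $[0,\tau]$ and let its mesh tend to $0$. By (S1), the
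integrands are uniformly continuous in the two time variables, which gives the
first inequality. For the second, replace $c$ by $0$ in $F$ and use
$Z_p/\Psi_p=\Psi_p^{-\sigma}$.

(b) Take $f=g$ from Lemma~\ref{counter}. Let $v=fT_1f\in\GG$ and
$\pi=f(x)f(y)R_{01}$. The function $2\theta_1=2\log f-\log v$ has bounded Hessian.
Let $\pi'$ be a coupling of $v'\in\Pi$ with itself. Relative entropy decreases
under projection, so
$$
H(\pi'|R_{01})=H(\pi'|\pi)+2\int v'\log f\,dx\ge H(v'|v)+2\int v'\log f\,dx.
$$
Hence $\A(v',v')\ge2\int\theta_1v'\,dx$, with equality for $v'=v$. By the
continuity equation and the integration by parts used in the proof of
Theorem~\ref{evi},
$$
\A(v_t,v_t)-\A(v,v)\ge2\int\theta_1(v_t-v)\,dx
=\int_0^t\!\!\int v_r^p\,\Delta\theta_1\,dx\,dr.
$$
As $r\to0$, (S1) shows that $v_r\to v$ weakly in $L^p$ with convergence of the
norms, hence strongly. By Lemma~\ref{deriv}, the right-hand side equals
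$-tZ_p(v)h'(1)+o(t)$. Finally $h'(1)<0$, since $h'(1/2)=0$ and $h''<0$.
\end{proof}

\begin{erem}
For $p=1$, replacing $c=\pi e$ by $0$ gives back the EVI and the contraction
inequality of \cite{Rip}, now for all $u,v\in\Pi$. Keeping $c$, we obtain
$$
\A(T_\tau u,T_\tau v)\le\A(u,v)-n\int_0^\tau\left[
\cosh\Big(\frac{H(T_tu)-H(T_tv)}n\Big)\sqrt{1+\frac1{4N(T_tu)N(T_tv)}}-1\right]dt.
$$
This inequality and \eqref{evi-int} are equalities for isotropic Gaussians. Indeed,
in the notation of the proof of Theorem~\ref{main}(b), and up to a term independent
of the variances,
$$
\A=\frac n2\Big(\alpha_0+\alpha_1-2m-\log(\alpha_0\alpha_1-m^2)
+\frac12\log(\alpha_0\alpha_1)\Big).
$$
This expression is stationary in $m$. Therefore
$\partial_{\alpha_1}\A=\frac n2\big(1-\frac{2m+1}{2\alpha_1}\big)=F(\mu_0,\mu_1)$.
For $p\ne1$ we do not claim that the constant $c_{n,p}$ is optimal.
\end{erem}

\begin{thebibliography}{99}\small

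\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric
spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BJM} M. Bukal, A. J\"ungel, D. Matthes, Entropies for radially symmetric
higher-order nonlinear diffusion equations, \emph{Commun. Math. Sci.} 9 (2011).

\bibitem{Cle} G. Clerc, Regularity of the Schr\"odinger cost, arXiv:2104.06009.

\bibitem{CCG} G. Clerc, G. Conforti, I. Gentil, Long-time behaviour of entropic
interpolations, arXiv:2007.07594.

\bibitem{Con} G. Conforti, A second order equation for Schr\"odinger bridges with
applications to the hot gas experiment and entropic transportation cost,
\emph{Probab. Theory Related Fields} 174 (2019).

\bibitem{Cos} M. Costa, A new entropy power inequality, \emph{IEEE Trans. Inform.
Theory} 31 (1985).

\bibitem{EN} S. Eckstein, M. Nutz, Quantitative stability of regularized optimal
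transport and convergence of Sinkhorn's algorithm, \emph{SIAM J. Math. Anal.} 54
(2022).

\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic
curvature-dimension condition and Bochner's inequality on metric measure spaces,
\emph{Invent. Math.} 201 (2015).

\bibitem{GLR} I. Gentil, C. L\'eonard, L. Ripani, Dynamical aspects of generalized
Schr\"odinger problem via Otto calculus: a heuristic point of view,
arXiv:1806.01553.

\bibitem{JM06} A. J\"ungel, D. Matthes, An algorithmic construction of entropies in
higher-order nonlinear PDEs, \emph{Nonlinearity} 19 (2006).

\bibitem{JM08} A. J\"ungel, D. Matthes, The Derrida--Lebowitz--Speer--Spohn
equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J.
Math. Anal.} 39 (2008), 1996--2015.

\bibitem{Leo14} C. L\'eonard, A survey of the Schr\"odinger problem and some of its
connections with optimal transport, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

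\bibitem{Leo17} C. L\'eonard, On the convexity of the entropy along entropic
interpolations, arXiv:1310.1274.

\bibitem{MMS} D. Matthes, R. McCann, G. Savar\'e, A family of nonlinear fourth
order equations of gradient flow type, \emph{Comm. Partial Differential Equations}
34 (2009).

\bibitem{McC} R. McCann, A convexity principle for interacting gases, \emph{Adv.
Math.} 128 (1997).

\bibitem{Nutz} M. Nutz, \emph{Introduction to entropic optimal transport}, lecture
notes, Columbia University.

\bibitem{Otto} F. Otto, The geometry of dissipative evolution equations: the porous
medium equation, \emph{Comm. Partial Differential Equations} 26 (2001).

\bibitem{Rip} L. Ripani, Convexity and regularity properties for entropic
interpolations, arXiv:1711.08230.

\bibitem{She} Y. Shenfeld, Matrix displacement convexity along density flows,
arXiv:2307.13618.

\bibitem{Sta} A. J. Stam, Some inequalities satisfied by the quantities of
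information of Fisher and Shannon, \emph{Inform. and Control} 2 (1959).

\bibitem{Sun} L. Sun, Concavity of Tsallis entropy and Tsallis entropy power along
heat flow, arXiv:2601.12944.

\bibitem{Tam} L. Tamanini, A generalization of Costa's entropy power inequality,
arXiv:2012.12230.

\bibitem{WY} H. Wu, L. Yu, On the concavity of R\'enyi entropy and R\'enyi entropy
power along heat flows on manifolds, arXiv:2611.13040.

\end{thebibliography}
\end{document}
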